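\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{q}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\field}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xbar}{\mathbf{x}}
\newcommand{\ybar}{\mathbf{y}}
\newcommand{\abar}{\mathbf{a}}
\newcommand{\cbar}{\mathbf{c}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Harbourne--Huneke Containments for $F$-Pure Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Embree, H\`a and Hoefel proved that a square-free monomial ideal $I\subset\field[x_0,\dots,x_n]$ of big-height $e$ satisfies
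$I^{(t(m+e-1)-e+r)}\subseteq \mm^{(t-1)(e-1)+r-1}(I^{(m)})^t$.
In characteristic zero or large characteristic, we extend the range $r\ge e$ of this theorem to all homogeneous symbolic $F$-split ideals and, when $m=1$, to all homogeneous ideals defining $F$-pure rings. In particular, the Harbourne--Huneke containment $I^{(et)}\subseteq\mm^{t(e-1)}I^t$ holds for every $t$ and in every big-height if the quotient by $I$ has dense $F$-pure type, or is $F$-pure of characteristic $p>2n$. We obtain partial results for $r<e$. For square-free monomial ideals we extend the theorem, for every $r\ge1$, to products of different symbolic powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\field[x_0,\dots,x_n]$ be a polynomial ring over a perfect field and let $\mm=(x_0,\dots,x_n)$. Unless stated otherwise, $I$ denotes a non-zero proper homogeneous radical ideal of $R$. Its \emph{$m$-th symbolic power} is $I^{(m)}=\bigcap_P(R\cap I^mR_P)$, where $P$ runs over the minimal primes of $I$, and its \emph{big-height} $e$ is the largest height of such a prime. By the theorem of Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HoHu}, one has $I^{(t(m+e-1))}\subseteq(I^{(m)})^t$. Harbourne and Huneke \cite{HaHu} asked how deep the left side lies inside the right side, as measured by powers of $\mm$. Cooper, Embree, H\`a and Hoefel gave the following answer for square-free monomial ideals.

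\begin{thm}[\cite{CEHH}]\label{thm:CEHH}
If $I$ is a square-free monomial ideal and $m,t,r\ge1$, then
\begin{equation}\label{eq:CEHH}
I^{(t(m+e-1)-e+r)}\subseteq \mm^{(t-1)(e-1)+r-1}(I^{(m)})^t .
\end{equation}
\end{thm}

This theorem has since been carried over to other families whose symbolic powers can be written down explicitly. Our aim is to replace such descriptions by a condition on singularities. Grifo and Huneke \cite{GH} did this for the containment $I^{(et-e+1)}\subseteq I^t$, which they proved whenever $R/I$ is $F$-pure. Their theorem does not give a power of $\mm$.

Section~\ref{sec:conj} reviews the conjectures and the earlier work. Section~\ref{sec:split} recalls the definitions of $F$-pure and symbolic $F$-split ideals; in characteristic zero these conditions are imposed on a dense set of reductions modulo primes. In Section~\ref{sec:main} we prove our main result, in which $\beta(J)$ denotes the largest degree of a minimal generator of $J$.

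\begin{thm}\label{thm:main}
Let $m_1,\dots,m_t$ be positive integers. Assume that either
\begin{enumerate}
\item[(a)] $I$ is symbolic $F$-split, or
\item[(b)] $I$ is $F$-pure and $m_1=\dots=m_t=1$.
\end{enumerate}
If $\chr\field=p>0$, assume also that $p\ge\beta(I^{(m_i)})+e-1$ for all $i$. Then for every $s\ge0$,
\[
I^{(m_1+\dots+m_t+t(e-1)+s)}\subseteq\mm^{t(e-1)+s}\,I^{(m_1)}\cdots I^{(m_t)}.
\]
\end{thm}

Taking $m_i=m$ and $s=r-e$ gives \eqref{eq:CEHH} for all $r\ge e$. The exponent of $\mm$ is optimal, as the ideal $(x_0,\dots,x_{e-1})$ shows, and the bound on $p$ involves neither $t$ nor $s$. Case (b) has the following consequence.

\begin{cor}\label{cor:HH}
Suppose that $\chr\field=0$ and $R/I$ has dense $F$-pure type, or that $\chr\field>2n$ and $R/I$ is $F$-pure. Then
\[ I^{(et)}\subseteq\mm^{t(e-1)}I^t\qquad\text{for all }t\ge1. \]
\end{cor}

Section~\ref{sec:small} concerns the range $r<e$, where our results under (a) and (b) are partial. We prove \eqref{eq:CEHH} up to a loss in the exponent of $\mm$ that is independent of $t$. There is no loss if $t$ is a power of the characteristic. Nor is there a loss if $e=2$, $\chr\field=0$ and almost all reductions of $I$ are split. On the other hand, an $F$-pure ideal in characteristic $2$ can violate \eqref{eq:CEHH} (Example~\ref{ex:char2}). We do not know whether (a) or (b) implies \eqref{eq:CEHH} for all $r<e$ in characteristic zero.

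For square-free monomial ideals we do reach the whole range. Section~\ref{sec:monomial} proves the following statement, whose case $m_1=\dots=m_t$ is Theorem~\ref{thm:CEHH}.

\begin{thm}\label{thm:monomial}
Let $I$ be a square-free monomial ideal over any field. For all positive integers $m_1,\dots,m_t$ and $r$,
\[
I^{(m_1+\dots+m_t+(t-1)(e-1)+r-1)}\subseteq\mm^{(t-1)(e-1)+r-1}\,I^{(m_1)}\cdots I^{(m_t)}.
\]
\end{thm}

\section{The Conjectures}\label{sec:conj}

The containments below were proposed for ideals of points in $\mathbb P^n$, where $e=n$. We state them as questions about a radical ideal; the second was asked in this generality in \cite[Question 3.1]{BGHN}.

\begin{q}[{\cite[Conjecture 2.1]{HaHu}}]\label{q1}
Is $I^{(et)}\subseteq\mm^{t(e-1)}I^t$ for all $t$?
\end{q}

\begin{q}[{\cite[Question 4.2.3]{HaHu}}]\label{q2}
Is $I^{(t(m+e-1))}\subseteq\mm^{t(e-1)}(I^{(m)})^t$ for all $m,t$?
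\end{q}

\begin{q}[{\cite[Conjecture 3.9]{BCH}}]\label{q3}
Is $I^{(t(m+e-1)-e+1)}\subseteq\mm^{(t-1)(e-1)}(I^{(m)})^t$ for all $m,t$?
\end{q}

Questions~\ref{q2} and \ref{q3} are the cases $r=e$ and $r=1$ of \eqref{eq:CEHH}. Bisui, Grifo, H\`a and Nguy\~{\^e}n \cite{BGHN} proved \eqref{eq:CEHH} for star configurations and generic determinantal ideals, and Lin and Shen \cite{LS} answered Question~\ref{q2} for certain generalized star configurations. Malara \cite{Ma} answered Question~\ref{q1} for general points.

Two recent papers are closest to this one. Bisui, H\`a and Mahato \cite[Theorem 1.5]{BHM} proved, for every radical ideal with $e\ge2$ in characteristic zero, that
\[ I^{(t(m+e-1))}\subseteq\mm^{t}(I^{(m)})^t . \]
This answers Question~\ref{q2} for $e=2$, and they ask whether $\mm^t$ can be replaced by $\mm^{t(e-1)}$. Theorem~\ref{thm:main} does so for split ideals of every big-height. H\`a and Sivakumar \cite{HS} proved Demailly's conjecture for points in characteristic zero. That conjecture is the asymptotic consequence of Question~\ref{q2} for initial degrees, and their argument is the starting point of our Proposition~\ref{prop:key}.

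\begin{rem}
Some hypothesis on $I$ is needed in \eqref{eq:CEHH}. Question~\ref{q3} has a negative answer for certain points in the plane \cite{DST}. The containment of Question~\ref{q1} fails for certain monomial ideals that are not square-free \cite{BBK}.
\end{rem}

\section{Symbolic Powers and Frobenius Splittings}\label{sec:split}

We put $I^{(k)}=\mm^k=R$ for $k\le0$. For a homogeneous ideal $J$, let $J_{\le b}$ be the ideal generated by the forms in $J$ of degree at most $b$. As in \cite{HaHu,CEHH,BHM}, powers of $\mm$ will come from the following count of degrees.

\begin{lemma}\label{lem:degree}
If an ideal $K$ is generated by forms of degree at most $b$, then every form of degree $D$ in $K$ lies in $\mm^{D-b}K$.
\end{lemma}

\begin{proof}
Write the form in terms of the generators, with homogeneous coefficients. Each non-zero coefficient has degree at least $D-b$.
\end{proof}

The \emph{Hasse derivatives} $\partial^{(\abar)}$, for $\abar\in\mathbb N^{n+1}$, are defined by
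$g(\xbar+\ybar)=\sum_{\abar}\partial^{(\abar)}g(\xbar)\,\ybar^{\abar}$.
Substituting $\ybar=\lambda\xbar$ gives Euler's formula for a form $g$:
\begin{equation}\label{eq:euler}
\sum_{|\cbar|=k}\xbar^{\cbar}\,\partial^{(\cbar)}g=\binom{\deg g}{k}g .
\end{equation}
The Zariski--Nagata theorem (see \cite{DDGHN}) says that $g\in I^{(k)}$ if and only if $\partial^{(\abar)}g\in I$ for all $|\abar|<k$. Consequently
\begin{equation}\label{eq:order}
\partial^{(\abar)}I^{(k)}\subseteq I^{(k-|\abar|)},
\end{equation}
and a non-zero form in $I^{(k)}$ has degree at least $k$.

Now suppose that $\chr\field=p>0$, and let $q\ge1$ be a power of $p$. Put $B_q=\{0,\dots,q-1\}^{n+1}$. Every $F\in R$ has a unique expansion
\begin{equation}\label{eq:expansion}
F=\sum_{\abar\in B_q}g_{\abar}^q\,\xbar^{\abar},
\end{equation}
and $F$ lies in the Frobenius power $J^{[q]}$ if and only if all $g_{\abar}$ lie in $J$. Expanding $g(\xbar+\ybar)^q(\xbar+\ybar)^{\abar'}$ shows that, for $\abar,\abar'\in B_q$ and $\cbar\in\mathbb N^{n+1}$,
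\begin{equation}\label{eq:hasse}
\partial^{(\abar+q\cbar)}\big(g^q\xbar^{\abar'}\big)=\binom{\abar'}{\abar}\big(\partial^{(\cbar)}g\big)^q\,\xbar^{\abar'-\abar}.
\end{equation}
The right side is zero unless $\abar'\ge\abar$ in every coordinate.

The next lemma is the pigeonhole argument of \cite{HoHu}.

\begin{lemma}\label{lem:pigeon}
For every $m\ge1$ we have $I^{(q(m+e-1)-e+1)}\subseteq(I^{(m)})^{[q]}$.
\end{lemma}

\begin{proof}
Since Frobenius is flat, $(I^{(m)})^{[q]}$ has the same associated primes as $I^{(m)}$. We may therefore localize at a minimal prime of $I$, where $I$ is generated by elements $y_1,\dots,y_h$ with $h\le e$. A monomial $\prod y_i^{c_i}$ of degree greater than $q(m-1)+e(q-1)$ satisfies $\sum\lfloor c_i/q\rfloor\ge m$, so it lies in $(I^m)^{[q]}$.
\end{proof}

\begin{defn}
A \emph{$q$-splitting} is an additive map $\phi\colon R\to R$ with $\phi(1)=1$ and $\phi(g^qh)=g\,\phi(h)$ for all $g,h\in R$. We call $I$ \emph{$F$-pure} if some $p$-splitting satisfies $\phi(I)\subseteq I$. Following De Stefani, Monta\~no and N\'u\~nez-Betancourt \cite{DMN}, we call $I$ \emph{symbolic $F$-split} if some $p$-splitting satisfies $\phi(I^{(kp+1)})\subseteq I^{(k+1)}$ for all $k\ge0$.
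\end{defn}

Since $R$ is free over $R^p$ on a basis containing $1$, every splitting of $R/I$ lifts to $R$. So $I$ is $F$-pure exactly when the ring $R/I$ is. Suppose that $I$ is symbolic $F$-split, or that $I$ is $F$-pure and $m=1$. Iterating the splitting then gives, for every $q$, a $q$-splitting $\phi$ with
\begin{equation}\label{eq:split}
\phi\big(I^{(q(m-1)+1)}\big)\subseteq I^{(m)} .
\end{equation}

If $\chr\field=0$, choose a finitely generated subring $A\subset\field$ containing the coefficients of a set of homogeneous generators of $I$. Each closed point $\mu$ of $\Spec A$ gives a reduction $I_\mu\subset(A/\mu)[x_0,\dots,x_n]$. We call $I$ $F$-pure, or symbolic $F$-split, if $I_\mu$ has that property for a Zariski dense set of $\mu$. The first condition says that $R/I$ has \emph{dense $F$-pure type}. We say that \emph{almost all reductions} have a property if it holds for all $\mu$ in a non-empty open set.

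\begin{rem}\label{rem:reduction}
We use the standard reduction to characteristic $p$, as in \cite{HoHu,GH}. Choose a non-zerodivisor $u$ on $R/I$ such that $(R/I)_u$ is smooth, so that $I^{(k)}=I^k:u^\infty$. Fix finitely many values of $k$. By generic freeness and generic smoothness, for almost all $\mu$ the ideal $I_\mu$ is radical of big-height $e$, and $(I_\mu)^{(k)}$ is the reduction of $I^{(k)}$. In particular $\beta((I_\mu)^{(k)})\le\beta(I^{(k)})$. For almost all $\mu$, the characteristic of $A/\mu$ exceeds any given bound. Finally, a non-containment of ideals persists in almost all reductions. Hence a containment between products of symbolic powers and powers of $\mm$ holds for $I$ once it holds for a dense set of the $I_\mu$.
\end{rem}

\begin{ex}
Square-free monomial ideals are symbolic $F$-split. So are the ideals of minors of generic, generic symmetric and Hankel matrices, and generic Pfaffian ideals \cite{DMN}. The class of $F$-pure ideals is strictly larger \cite{DMN}. It contains the ideals of projectively normal toric varieties and, in characteristic zero, every ideal for which $R/I$ has log terminal singularities \cite{Ha}. By Fedder's criterion \cite{Fe}, in characteristic $p$ the ideal $I$ is $F$-pure if and only if $I^{[p]}:I\not\subseteq\mm^{[p]}$.
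\end{ex}

\section{A General Statement for Split Ideals}\label{sec:main}

Lemma~\ref{lem:pigeon} places the coefficients $g_{\abar}$ of a suitable form $F$ in $I^{(m)}$. We show that they lie in the part of $I^{(m)}$ generated in low degrees. H\`a and Sivakumar \cite{HS} isolate a single coefficient, one with $\abar$ maximal, by applying $\partial^{(\abar)}$. That suffices to bound an initial degree, but a containment requires every coefficient. For the other values of $\abar$ the derivative $\partial^{(\abar)}F$ need not be a $q$-th power. The new step is to apply a splitting, which recovers $g_{\abar}$ modulo coefficients of smaller degree.

\begin{prop}\label{prop:key}
Let $\chr\field=p\ge\beta(I^{(m)})+e-1$, and suppose that there is a $q$-splitting $\phi$ satisfying \eqref{eq:split}. Let $F\in I^{(L)}$ be a non-zero form of degree $N$, where
\[ q(m+e-1)-e<L\le q(m+e-1). \]
Then
\[ F\in\big((I^{(m)})_{\le b}\big)^{[q]},\qquad\text{where } b=m+\Big\lfloor\frac{N-L}{q}\Big\rfloor . \]
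\end{prop}

\begin{proof}
Put $J=I^{(m)}$ and $K=J_{\le b}$, and expand $F$ as in \eqref{eq:expansion}. Each non-zero $g_{\abar}$ is a form of degree $(N-|\abar|)/q$, and it lies in $J$ by Lemma~\ref{lem:pigeon}. We must show that it lies in $K$. If $b\ge\beta(J)$ then $K=J$, so assume $b\le\beta(J)-1$. We have $b\ge m$ because $N\ge L$, and the definition of $b$ gives
\begin{equation}\label{eq:b}
L-N+qb>q(m-1).
\end{equation}
Hence $N/q<b-m+1+L/q\le b+e\le p$. So every non-zero $g_{\abar}$ has degree less than $p$.

We prove that $g_{\abar}\in K$ by induction on $j=\deg g_{\abar}$. This is clear for $j\le b$. Let $j>b$ and take any $\cbar\in\mathbb N^{n+1}$ with $|\cbar|=j-b$. Then $|\abar+q\cbar|=N-qb$, so \eqref{eq:order} and \eqref{eq:b} give
\[ \partial^{(\abar+q\cbar)}F\in I^{(q(m-1)+1)}. \]
Apply $\phi$ to this element. By \eqref{eq:hasse} and \eqref{eq:split},
\begin{equation}\label{eq:afterphi}
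\sum_{\abar'\ge\abar}\binom{\abar'}{\abar}\phi(\xbar^{\abar'-\abar})\,\partial^{(\cbar)}g_{\abar'}\in J,
\end{equation}
where we sum only over those $\abar'\in B_q$ with $g_{\abar'}\ne0$. Let $u_{\abar'}$ be the homogeneous component of $\binom{\abar'}{\abar}\phi(\xbar^{\abar'-\abar})$ of degree $j-\deg g_{\abar'}$. It does not depend on $\cbar$, and $u_{\abar}=1$. The component of degree $b$ of \eqref{eq:afterphi} lies in $J$, and therefore in $K$. That is,
\[ \sum_{\abar'\ge\abar}u_{\abar'}\,\partial^{(\cbar)}g_{\abar'}\in K . \]
Multiply by $\xbar^{\cbar}$ and sum over all $\cbar$ with $|\cbar|=j-b$. By \eqref{eq:euler},
\[
\binom{j}{j-b}g_{\abar}+\sum_{\abar'\ge\abar,\ \abar'\ne\abar}\binom{\deg g_{\abar'}}{j-b}u_{\abar'}\,g_{\abar'}\in K .
\]
Each $g_{\abar'}$ in the last sum has degree less than $j$, so it lies in $K$ by induction. Since $j<p$, the coefficient $\binom{j}{j-b}$ is non-zero in $\field$. Thus $g_{\abar}\in K$.
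\end{proof}

We apply the proposition to powers of a fixed form.

\begin{cor}\label{cor:power}
Let $\chr\field=p\ge\beta(I^{(m)})+e-1$, and suppose that for every $q$ some $q$-splitting satisfies \eqref{eq:split}. Let $f\in I^{(M)}$ be a non-zero form of degree $D$, where $M\ge1$, and put $\sigma=(m+e-1)/M$. Then there is an ideal $K\subseteq I^{(m)}$, generated by forms of degree at most $m+\sigma(D-M)$, such that $f^{\lceil\sigma q\rceil}\in K^{[q]}$ for all large $q$.
\end{cor}

\begin{proof}
Use Proposition~\ref{prop:key} with $F=f^{\lceil\sigma q\rceil}$ and $L=q(m+e-1)=q\sigma M$. Here
\[ \sigma(D-M)\le\frac{N-L}{q}<\sigma(D-M)+\frac Dq . \]
So $b=m+\lfloor\sigma(D-M)\rfloor$ for all large $q$, and we take $K=(I^{(m)})_{\le b}$.
\end{proof}

The passage from Frobenius powers to ordinary products now follows Hochster and Huneke \cite{HoHu}; see also Johnson \cite{Jo} for products of different symbolic powers.

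\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:reduction} we may assume that $\chr\field=p>0$. Put $M=\sum m_i+t(e-1)+s$ and $\sigma_i=(m_i+e-1)/M$, so that $\sum\sigma_i\le1$. Let $f\in I^{(M)}$ be a non-zero form of degree $D$, and recall that $D\ge M$. Let $K_i\subseteq I^{(m_i)}$ be the ideal given by Corollary~\ref{cor:power} for $m=m_i$, and put $K=K_1\cdots K_t$.

Since $\sum\lceil\sigma_iq\rceil\le q+t$, we have $f^{q+t}\in K^{[q]}$ for all large $q$. By flatness of Frobenius,
\[ f^t\in K^{[q]}:f^q=(K:f)^{[q]} . \]
If $f\notin K$, the homogeneous ideal $K:f$ is contained in $\mm$. Then $f^t\in\mm^{[q]}$, which is impossible for $q>tD$. Hence $f\in K$.

The ideal $K$ is generated by forms of degree at most
\[ \sum m_i+\Big(\sum\sigma_i\Big)(D-M)\le\sum m_i+D-M=D-t(e-1)-s . \]
By Lemma~\ref{lem:degree}, $f\in\mm^{t(e-1)+s}K\subseteq\mm^{t(e-1)+s}I^{(m_1)}\cdots I^{(m_t)}$.
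\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HH}]
Only the bound on $p$ needs checking. If $R/I$ is $F$-pure, its local cohomology modules at $\mm$ vanish in positive degrees \cite{HR}. So $\operatorname{reg}(R/I)\le\dim R/I$, and $\beta(I)\le\dim R/I+1\le n+1$. As $e\le n+1$, we get $\beta(I)+e-1\le2n+1\le p$.
\end{proof}

If $I$ is unmixed then $\dim R/I=n+1-e$, and the same proof shows that $p>n$ suffices.

\begin{rem}\label{rem:anyp}
In case (a) of Theorem~\ref{thm:main}, the bound on $p$ can be replaced by the assumption that $I^{(k+1)}\subseteq\mm I^{(k)}$ for all $k$. Indeed, in the inductive step of Proposition~\ref{prop:key}, inequality \eqref{eq:b} gives $\partial^{(\abar)}F\in I^{(q(m-1+j-b)+1)}$. Thus
\[ \phi(\partial^{(\abar)}F)\in I^{(m+j-b)}\subseteq\mm^{j-b}J . \]
The component of degree $j$ of this element, namely $\sum u_{\abar'}g_{\abar'}$, therefore lies in $K$, and the induction goes through. Square-free monomial ideals satisfy this assumption in every characteristic \cite{CEHH}.
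\end{rem}

\section{Smaller Symbolic Exponents}\label{sec:small}

We turn to \eqref{eq:CEHH} for $r<e$. There is no longer room to use Corollary~\ref{cor:power} on all $t$ factors. Instead we obtain one factor directly from the splitting, an idea due to Grifo and Huneke \cite{GH}.

\begin{thm}\label{thm:small}
Suppose that $I$ is symbolic $F$-split, or that $I$ is $F$-pure and $m=1$. Put $\beta=\beta(I^{(m)})$, and assume that $\chr\field=0$ or $\chr\field=p\ge\beta+e-1$. Let $t\ge1$ and $1\le r\le e$.
\begin{enumerate}
\item We have $I^{(t(m+e-1)-e+r)}\subseteq\mm^{(t-1)(e-1)+r-1-(\beta-m)}(I^{(m)})^t$.
\item If $\chr\field=p$ and $t=p^k$ with $k\ge0$, then \eqref{eq:CEHH} holds.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\chr\field=p>0$. Put $M=t(m+e-1)-e+r$, so that $M-tm=(t-1)(e-1)+r-1$. Let $f\in I^{(M)}$ be a non-zero form of degree $D$.

(1) Take $\sigma$ and $K$ as in Corollary~\ref{cor:power}, and put $\ell=q-(t-1)\lceil\sigma q\rceil$. We have $(t-1)\sigma=1-(m+r-1)/M<1$, and for large $q$,
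\[ \ell M\ge q(m+r-1)-(t-1)M>q(m-1). \]
Hence $f^q\in(K^{t-1})^{[q]}\,I^{(q(m-1)+1)}$. Applying a $q$-splitting that satisfies \eqref{eq:split} gives $f\in K^{t-1}I^{(m)}$. This ideal is generated in degrees at most $(t-1)m+(D-M)+\beta$, and Lemma~\ref{lem:degree} gives the claim.

(2) Apply Proposition~\ref{prop:key} with $q=t$, $F=f$ and $L=M$. We get $f\in K^{[t]}\subseteq K^t$, where $K=(I^{(m)})_{\le b}$ and $tb\le tm+D-M$. Now use Lemma~\ref{lem:degree}.
\end{proof}

In big-height two we can prove the whole statement by choosing the characteristic in a suitable arithmetic progression. The case $r\ge2$ follows from \cite{BHM}; the point here is $r=1$, which fails for some radical ideals \cite{DST}.

\begin{thm}\label{thm:two}
Let $\chr\field=0$ and $e=2$. Suppose that almost all reductions of $I$ are symbolic $F$-split, or that $m=1$ and almost all reductions of $I$ are $F$-pure. Then \eqref{eq:CEHH} holds for all $t,r\ge1$.
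\end{thm}

\begin{proof}
By \eqref{eq:euler} and \eqref{eq:order} we have $I^{(k+1)}\subseteq\mm I^{(k)}$, so we may take $r=1$. Put $M=t(m+1)-1$. By induction on $t$, it suffices to prove for $t\ge2$ that
\[ I^{(M)}\subseteq\mm\,I^{(m)}I^{(M-m-1)} . \]
Let $(a,b)=(M-m-1,m)$ in the symbolic $F$-split case, and $(a,b)=(1,M-2)$ in the $F$-pure case. In both cases $M=a+b+1$ and $\gcd(a,M)=1$, and we must show that $I^{(M)}\subseteq\mm I^{(a)}I^{(b)}$.

By the theorems of Dirichlet and Chevalley, the closed points $\mu$ whose residue characteristic $p$ satisfies $ap\equiv-1\pmod M$ are dense. By Remark~\ref{rem:reduction} we may therefore work in a characteristic $p>\beta(I^{(M)})$ with $ap+1=kM$ for some integer $k$. Note that $1\le k\le p$. There is a $p$-splitting $\phi$ with $\phi(I^{(p(a-1)+1)})\subseteq I^{(a)}$.

Let $f$ be a homogeneous minimal generator of $I^{(M)}$. Write $\partial^{(j)}$ for the Hasse derivatives with respect to one fixed variable, and put $\partial=\partial^{(1)}$. Over $\mathbb Z$, a polynomial $g$ with indeterminate coefficients satisfies
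\[ p\,\partial^{(p)}(g^p)=\partial^{(p-1)}\partial(g^p)=p\,\partial^{(p-1)}(g^{p-1}\partial g). \]
Cancel $p$, specialize $g$ to $f$ and use \eqref{eq:hasse}. This gives the classical formula for the Cartier operator, $(\partial f)^p=\partial^{(p-1)}(f^{p-1}\partial f)$. By the product rule,
\[ (\partial f)^p=\sum_{i+j=p-1}\partial^{(i)}(f^{p-k})\;\partial^{(j)}(f^{k-1}\partial f). \]
Since $(p-k)M=p(b+1)-1$, Lemma~\ref{lem:pigeon} gives $f^{p-k}\in(I^{(b)})^{[p]}$. The operators $\partial^{(i)}$ with $i<p$ are $R^p$-linear, so they preserve this ideal. Also $f^{k-1}\partial f\in I^{(kM-1)}=I^{(ap)}$, so $\partial^{(j)}(f^{k-1}\partial f)\in I^{(p(a-1)+1)}$ for $j<p$. Applying $\phi$, we get $\partial f\in I^{(a)}I^{(b)}$. This holds for each variable, and $0<\deg f<p$. Hence $f\in\mm I^{(a)}I^{(b)}$ by \eqref{eq:euler}.
\end{proof}

One might hope that \eqref{eq:CEHH} holds for every $F$-pure ideal in every characteristic. The next example shows that it does not, already for $m=t=1$ and $r=2$. In particular, the bound on $p$ cannot be omitted from Theorem~\ref{thm:small}(2).

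\begin{ex}\label{ex:char2}
Let $\field=\mathbb F_2$. We construct a homogeneous $F$-pure ideal $I$ with $I^{(2)}\not\subseteq\mm I$.

Regard $\mathbb Z^{10}$ as the group of integer weightings of the edges of the complete graph on $\{1,\dots,5\}$. Let $z$ give every edge weight $1$. Let $v_{ij}$ give weight $2$ to the edge $ij$, weight $1$ to the three edges disjoint from it, and weight $0$ to the rest. Then
\begin{equation}\label{eq:relation}
\sum_{j\ne i}v_{ij}=2z\qquad(1\le i\le5).
\end{equation}
Let $\Lambda$ be the group generated by $z$ and the $v_{ij}$, and let $S=\Lambda\cap\mathbb N^{10}$. For each $y\in\Lambda$ there is an integer $d(y)$ such that the weights at every vertex add up to $2d(y)$, and the weights on every $5$-cycle add up to $d(y)$ modulo $3$. It is enough to check this on the generators. We have $d(z)=2$, with cycle sums $5$, and $d(v_{ij})=1$, with cycle sums $1$ or $4$.

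It follows that $z$ is not a sum of two non-zero elements of $S$. Indeed, a summand $y$ would have weights in $\{0,1\}$ and $d(y)=1$. It would thus be a $5$-cycle, which is impossible because $5\not\equiv1\pmod3$.

The ring $\field[S]$ is finitely generated and is a direct summand of $\field[\mathbb N^{10}]$, so it is $F$-pure. Choose a finite generating set of $S$ consisting of non-zero elements and containing $z$ and the $v_{ij}$. Write $\field[S]=B/P$, where $B$ is the polynomial ring with one variable for each generator. Let $Z$ and $V_{ij}$ be the variables for $z$ and $v_{ij}$, and let $\mathfrak n$ be the ideal generated by all the variables. Put
\[ U_i=\prod_{j\ne i}V_{ij},\qquad f=Z^2+U_1+\dots+U_5 . \]
By \eqref{eq:relation}, the six terms of $f$ agree modulo $P$, so $f\in P$. Likewise $V_{ij}\,\partial f/\partial V_{ij}=U_i+U_j\in P$. Since $P$ is prime and $\partial f/\partial Z=0$, all first partial derivatives of $f$ lie in $P$. The ideal $P$ is $S$-graded and contains no monomial, and the only monomials of $S$-degrees $0$ and $z$ are $1$ and $Z$. So neither $1$ nor $Z$ occurs in an element of $P$. Hence $Z^2$ does not occur in an element of $\mathfrak nP$, and $f\notin\mathfrak nP$.

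To obtain a standard grading, replace the variable belonging to each generator $y$ by a product of $d(y)$ new variables. This defines a flat map from $B$ to a polynomial ring $R$, and $I=PR$ is homogeneous. The map is injective on monomials and takes square-free monomials to square-free monomials, so $I$ is $F$-pure by Fedder's criterion. By the chain rule and the Zariski--Nagata theorem, $f\in I^{(2)}$. By flatness $I/\mm I\cong P/\mathfrak nP$, so $f\notin\mm I$.
\end{ex}

\section{Mixed Products for Square-Free Monomial Ideals}\label{sec:monomial}

The proof of Theorem~\ref{thm:CEHH} in \cite{CEHH} divides the exponents of a monomial by $t$ and rounds down, which produces $t$ equal factors. To obtain unequal factors we round at a scale that depends on the monomial.

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
A monomial $\xbar^{\cbar}$ lies in $I^{(k)}$ if and only if $\sum_{x_j\in P}c_j\ge k$ for each minimal prime $P$ of $I$. In particular $I^{(k+1)}\subseteq\mm I^{(k)}$. By this and induction on $t$, it suffices to show that
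\[ I^{(M)}\subseteq\mm^{e-1}I^{(a)}I^{(b)},\qquad\text{where } a,b\ge1\text{ and }M=a+b+e-1 . \]
Let $\xbar^{\cbar}\in I^{(M)}$ have support $S$. Put $h=\min(e,|S|)$ and $a'=a+e-h$, so that $M=a'+b+h-1$. Since $I^{(a')}\subseteq\mm^{e-h}I^{(a)}$, it is enough to prove that $\xbar^{\cbar}\in\mm^{h-1}I^{(a')}I^{(b)}$.

For $j\in S$ choose real numbers $0<w_j\le c_j$ that are linearly independent over $\mathbb Q$ and satisfy $\sum_{j\in S}(c_j-w_j)\le\frac14$. Put $M'=M-\frac14$. For $\sigma\ge0$, let $\rho_j(\sigma)$ be the fractional part of $\sigma w_j$, and let $\Lambda_k(\sigma)$ be the sum of the $k$ largest of these fractional parts. The function $\sigma M'-\Lambda_h(\sigma)$ is right continuous, vanishes at $0$ and tends to infinity. So there is a least $\sigma>0$ with
\begin{equation}\label{eq:lower}
\sigma M'-\Lambda_h(\sigma)\ge b-\tfrac12 .
\end{equation}
At most one of the numbers $\sigma w_j$ is an integer, so at most one $\rho_j$ is discontinuous at $\sigma$. The left limit of $\Lambda_h$ at $\sigma$ is therefore at most $\Lambda_{h-1}(\sigma)+1$. By the minimality of $\sigma$,
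\begin{equation}\label{eq:upper}
\sigma M'-\Lambda_{h-1}(\sigma)\le b+\tfrac12 .
\end{equation}
In particular $\sigma M'\le b+h-\frac12<M'$, so $\sigma<1$.

Let $T\subseteq S$ index the $h-1$ largest of the $\rho_j(\sigma)$. For $j\in S$ put $u_j=\lfloor\sigma w_j\rfloor$, and note that $u_j<c_j$. Put $v_j=c_j-u_j-1$ if $j\in T$, and $v_j=c_j-u_j$ otherwise. These integers are non-negative, and
\[ \xbar^{\cbar}=\prod_{j\in T}x_j\cdot\prod_{j\in S}x_j^{v_j}\cdot\prod_{j\in S}x_j^{u_j}. \]
Let $P$ be a minimal prime of $I$, and let $E=\{j\in S\mid x_j\in P\}$. Then $|E|\le h$ and $\sum_{j\in E}w_j\ge M'$. By \eqref{eq:lower},
\[ \sum_{j\in E}u_j\ge\sigma M'-\Lambda_h(\sigma)\ge b-\tfrac12 . \]
Since $c_j-u_j\ge(1-\sigma)w_j+\rho_j(\sigma)$, inequality \eqref{eq:upper} gives
\begin{align*}
\sum_{j\in E}v_j&\ge(1-\sigma)M'-\sum_{j\in T}\big(1-\rho_j(\sigma)\big)\\
&=M'-(h-1)-\big(\sigma M'-\Lambda_{h-1}(\sigma)\big)\ \ge\ a'-\tfrac34 .
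\end{align*}
Both sums are integers, so they are at least $b$ and $a'$ respectively. The three factors of $\xbar^{\cbar}$ thus lie in $\mm^{h-1}$, $I^{(a')}$ and $I^{(b)}$.
\end{proof}

\end{document}
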